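\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{A short proof of the weak error bound on densities for the Euler scheme of stable SDEs with Besov drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the formal SDE
\[
\mathrm{d}X_t=b(t,X_t)\dd t+\mathrm{d}Z_t,\qquad X_0=x\in\R^d,
\]
with isotropic $\alpha$-stable noise, $\alpha\in(1,2)$, and drift $b\in L^r([0,T],\B^\beta_{p,q})$, where $\beta<0$ and $\gamma:=\alpha-1+2\beta-d/p-\alpha/r>0$. Fitoussi, Issoglio and Menozzi introduced an Euler scheme for this equation and proved that its density converges at rate $(\gamma-\varepsilon)/\alpha$, uniformly relative to the stable kernel. We give a short proof, which also removes the $\varepsilon$. Tested against the solution of the backward Kolmogorov equation, the local error of the scheme is a covariance up to a small shift. It can be bounded without any regularity estimate on either density.
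\end{abstract}

\section{Introduction}

Let $T>0$ and $x\in\R^d$. This note concerns the time discretization of the \emph{formal} SDE
\begin{equation}\label{sde}
X_t=x+\int_0^t b(s,X_s)\dd s+Z_t,\qquad t\in[0,T],
\end{equation}
driven by an isotropic $\alpha$-stable process $Z$ with $\alpha\in(1,2)$. The drift belongs to $L^r([0,T],\B^\beta_{p,q}(\R^d,\R^d))$ with $p,q,r\in[1,\infty]$, and our standing assumption is
\begin{equation}\label{cond}
\beta<0,\qquad \gamma:=\alpha-1+2\beta-\frac dp-\frac\alpha r>0 .
\end{equation}
We write $b_s=b(s,\cdot)$, $\|\cdot\|_\B$ for the norm of $\B^\beta_{p,q}$, and $\|b\|$ for the norm of $b$ in $L^r([0,T],\B^\beta_{p,q})$.

Under \eqref{cond}, Chaudru de Raynal and Menozzi \cite{CdRM22} proved that the generalized martingale problem for \eqref{sde} has a unique solution $X$. They construct it by mollification, and this is all we use about it. Let $b^m$ be the convolution of $b$, extended by zero outside $[0,T]$, with a smooth compactly supported approximate identity in time and space. Then $b^m\in C_b^\infty$, $\|b^m\|\le\|b\|$, and $b^m\to b$ in $L^{\tilde r}([0,T],\B^{\tilde\beta}_{p,q})$ for all $\tilde\beta<\beta$ and all finite $\tilde r\le r$. The solutions $X^m$ of the classical SDEs with drifts $b^m$ satisfy
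\begin{equation}\label{approx}
X^m\longrightarrow X\quad\text{in law on the Skorokhod space }\mathcal D([0,T],\R^d),
\end{equation}
see the proof of well-posedness in \cite{CdRM22}, and also \cite{Fit24}.

Our aim is a short proof of the main theorem of Fitoussi, Issoglio and Menozzi \cite{FIM25}, which bounds the difference between the density of $X_t$ and that of the following scheme.

\subsection{Definition of the scheme}

Let $p_t$ be the density of $Z_t$, $P_tf=p_t\star f$ its semigroup, and $\mathcal L$ its generator. Fix a step $h=T/n$ with $n\ge1$. For $s\in(0,T]$, let $\tau_s$ be the largest multiple of $h$ that is strictly smaller than $s$. The scheme of \cite{FIM25}, in continuous time, is defined by $X^h_0=x$ and
\begin{equation}\label{scheme}
X^h_s=X^h_{\tau_s}+D_s(X^h_{\tau_s})+Z_s-Z_{\tau_s},\qquad
D_s(z):=\int_{\tau_s}^sP_{v-\tau_s}b_v(z)\dd v .
\end{equation}
Its drift at time $s$ is thus $P_{s-\tau_s}b_s(X^h_{\tau_s})$. This is the conditional mean of $b_s$ at the point that the scheme would reach from $X^h_{\tau_s}$ under the noise alone.

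\subsection{Euler scheme: earlier work}

The analysis of the weak error through the backward Kolmogorov equation goes back to Talay and Tubaro \cite{TT90} for smooth coefficients, and to Mikulevi\v cius and Platen \cite{MP91} for H\"older coefficients. For irregular drifts, errors on densities have mostly been studied from the forward side, by subtracting two Duhamel expansions and applying a Gronwall argument. This was done for bounded drifts in \cite{BJ22}, for Lebesgue drifts in \cite{JM24,FJM25}, and for H\"older drifts in \cite{FM25}.

The paper \cite{FIM25} extends the forward method to \eqref{cond} and obtains the rate $(\gamma-\varepsilon)/\alpha$. There the error is split into six terms, each of which is estimated in a supremum norm and in a H\"older norm. This requires spatial H\"older estimates for both densities, a time regularity estimate for the density of the SDE, and nine Besov bounds on products of kernels.

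Two later works are close to ours. Jourdain and Menozzi \cite{JM26} keep the forward method and obtain the same rate against singular test functions. Hao and Wu \cite{HW26} use the It\^o--Tanaka trick to reach a comparable rate in total variation. They treat a differently mollified scheme, time-homogeneous drifts with $p=\infty$, and more general stable noises. To our knowledge, \cite{FIM25} contains the only previous proof of the pointwise bound.

\subsection{Driving noise and kernel estimates}

From now on, $A\lesssim B$ means $A\le CB$ for a constant depending only on $d,\alpha,\beta,p,q,r,T$ and an upper bound for $\|b\|$. We write $A\asymp B$ if $A\lesssim B\lesssim A$, and $p',r'$ for the conjugate exponents. Let $\bar p_\alpha(t,z):=C_\alpha t^{-d/\alpha}(1+t^{-1/\alpha}|z|)^{-d-\alpha}$, normalized to be a probability density. We use the classical bounds
\begin{equation}\label{kernel}
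p_t(z)\asymp\bar p_\alpha(t,z)\asymp t^{-\frac d\alpha}\wedge\frac{t}{|z|^{d+\alpha}},\qquad
|\nabla^jp_t|\lesssim t^{-\frac j\alpha}p_t\quad(j\le3).
\end{equation}
The first is in \cite{BG60}. The second follows from it by iterating the identity $\nabla p_t(z)=-2\pi z\,p^{(d+2)}_t(|z|)$, where $p_t^{(d+2)}$ is the radial profile of the kernel in dimension $d+2$; see \cite{BJ07}.

\begin{lemma}[Properties of the stable kernel]\label{lem:kernel}
Let $s,\sigma,\delta,t>0$ and $0<\vartheta\le1$, and let $\varphi\ge0$ be bounded and measurable. Then
\begin{gather}
p_{t'}(z+k)\asymp p_t(z),\quad P_{t'}\varphi(z+k)\asymp P_t\varphi(z)
\qquad\text{if }t\le t'\le2t,\ |k|\lesssim t^{\frac1\alpha},\label{harnack}\\
\int|k|^\vartheta p_t(k)\dd k\lesssim t^{\frac\vartheta\alpha},\qquad
\|p_t\|_{L^{p'}}\lesssim t^{-\frac d{\alpha p}},\qquad
p_\delta(k)\lesssim\frac\delta t\,p_t(k)\ \text{ if }|k|\ge t^{\frac1\alpha},\label{moments}\\
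p_s(z)\,p_\sigma(z')\lesssim p_{s+\sigma}(z+z')\big(p_s(z)+p_\sigma(z')\big),\label{3P}\\
\|p_s(\cdot-z)\,P_\sigma\varphi\|_{L^{p'}}\lesssim(s\wedge\sigma)^{-\frac d{\alpha p}}P_{s+\sigma}\varphi(z).\label{bridge}
\end{gather}
\end{lemma}

\begin{proof}
The first two lines are read off \eqref{kernel}. Inequality \eqref{3P} is the 3P inequality of \cite{BJ07}. It holds because
\[
p_s(z)\wedge p_\sigma(z')\lesssim(s\vee\sigma)^{-\frac d\alpha}\wedge\frac{s+\sigma}{(|z|\vee|z'|)^{d+\alpha}}\lesssim p_{s+\sigma}(z+z').
\]
With \eqref{moments}, it gives $\|p_s(\cdot-z)p_\sigma(y-\cdot)\|_{L^{p'}}\lesssim(s\wedge\sigma)^{-d/(\alpha p)}p_{s+\sigma}(y-z)$. Integrating against $\varphi(y)\dd y$ with Minkowski's inequality yields \eqref{bridge}.
\end{proof}

\subsection{Main result}

\begin{theorem}[Convergence rate on the densities]\label{thm}
Assume \eqref{cond}. For $t\in(0,T]$, the variables $X_t$ and $X^h_t$ have continuous densities $\Gamma(0,x,t,\cdot)$ and $\Gamma^h(0,x,t,\cdot)$. There is a constant $C=C(d,\alpha,\beta,p,q,r,T,\|b\|)$ such that, for all $h=T/n$, $t\in(0,T]$ and $x,y\in\R^d$,
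\begin{equation}\label{main}
|\Gamma^h(0,x,t,y)-\Gamma(0,x,t,y)|\le C\,h^{\frac\gamma\alpha}\,t^{-\frac\beta\alpha}\,\bar p_\alpha(t,y-x).
\end{equation}
\end{theorem}

\begin{remark}[About the rate]
Since $\beta<0$ and $h,t\le T$, we have $h^{\gamma/\alpha}t^{-\beta/\alpha}\le T^{(\varepsilon-\beta)/\alpha}h^{(\gamma-\varepsilon)/\alpha}$ for every $\varepsilon>0$. So \eqref{main} contains \cite[Theorem 1]{FIM25} over its whole range of parameters. We make no claim that the rate $\gamma/\alpha$ is optimal.
\end{remark}

The proof is organized around the exponent
\begin{equation}\label{theta}
\theta:=\gamma-\beta,\qquad\text{which satisfies}\qquad
0<-\beta<\theta<1,\qquad \frac{1+\theta}\alpha=\frac1{r'}+\frac{\beta-d/p}{\alpha}.
\end{equation}
Note that \eqref{cond} forces $r>1$, so $r'<\infty$. The gradient $g$ of the solution of the backward equation is $\theta$-H\"older. Up to the shift $D_s$, the local error is the covariance $P_\delta b_s\cdot P_\delta g-P_\delta(b_s\cdot g)$ with $\delta\le h$. Its size is $\delta^{(\beta+\theta)/\alpha}=\delta^{\gamma/\alpha}$, and it is small as a function, not merely as a distribution. Hence only an upper bound on $\Gamma^h$ is needed, and the error estimate itself supplies that bound.

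\begin{remark}[About the ingredients]
The gain in the covariance is the mechanism of the commutator estimate of Constantin, E and Titi \cite{CET94}. Perturbation series controlled by the 3P inequality come from \cite{BJ07}. Normalizing a Duhamel expansion by the kernel of the noise is the method of \cite{MPZ21}, applied to Besov drifts in \cite{Fit24,FIM25}. Proposition \ref{prop:backward} below is of the same family as the gradient bound of \cite{Fit24} and the Brownian H\"older estimates of \cite{MP26}. Lemma \ref{lem:pairing} is a form of Besov duality, proved by the usual dyadic telescoping along a semigroup, as for instance in \cite{OW19}. Lemma \ref{lem:drift} is essentially in \cite{FIM25}. All of these statements are proved here in the form we need.
\end{remark}

Section \ref{sec:besov} contains the pairing inequality and the bounds on one step of the scheme. Section \ref{sec:tools} states the two main estimates, Section \ref{sec:proof} deduces the theorem from them, and Section \ref{sec:technical} proves them.

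\section{Besov spaces and controls on the drift of the scheme}\label{sec:besov}

\subsection{Local H\"older norms and a pairing inequality}

We need only one property of the space $\B^\beta_{p,q}$, $\beta<0$. It is part of the thermic characterization (see \cite{Tri88}, or \cite[Proposition 1]{Fit24}):
\begin{equation}\label{thermic}
\|P_vf\|_{L^p}\lesssim v^{\frac\beta\alpha}\|f\|_\B,\qquad 0<v\le T.
\end{equation}

For a continuous function $F$ and a time scale $\ell>0$, define the \emph{function}
\[
[F]_\ell(z):=|F(z)|+\sup_{0<|k|\le\ell^{1/\alpha}}\Big(\frac{\ell^{1/\alpha}}{|k|}\Big)^\theta|F(z+k)-F(z)| .
\]
It is subadditive in $F$ and nondecreasing in $\ell$. More precisely, if $\ell\le\sigma$, the supremum above is at most $(\ell/\sigma)^{\theta/\alpha}[F]_\sigma(z)$. Directly from the definition, $[FG]_\ell\le[F]_\ell[G]_\ell$ and, for all $z,k\in\R^d$,
\begin{equation}\label{increment}
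|F(z+k)-F(z)|\le\big(1\wedge|k|^\theta\ell^{-\frac\theta\alpha}\big)\big([F]_\ell(z)+[F]_\ell(z+k)\big).
\end{equation}
By \eqref{kernel}, \eqref{harnack} and the mean value theorem,
\begin{equation}\label{bracket}
[\nabla^jp_\ell]_\ell\lesssim\ell^{-\frac j\alpha}p_\ell,\qquad j\le2.
\end{equation}

\begin{lemma}[Pairing inequality]\label{lem:pairing}
Let $f\in\B^\beta_{p,q}$ be bounded and continuous, let $\phi$ be continuous and integrable, and let $0<\ell\le T$. Then
\[
\Big|\int f\cdot\phi\Big|\lesssim\ell^{\frac\beta\alpha}\,\|f\|_\B\,\big\|[\phi]_\ell\big\|_{L^{p'}} .
\]
The same holds if $\theta$ is replaced, in the definition of $[\,\cdot\,]_\ell$, by any fixed exponent in $(-\beta,1)$.
\end{lemma}

\begin{proof}
Put $v_j=2^{-j}\ell$. Since $P_{v_j}-P_{v_{j-1}}=(I-P_{v_j})P_{v_j}$ and $P_{v_j}f\to f$ boundedly, the symmetry of the semigroup gives
\[
\int f\cdot\phi=\int P_\ell f\cdot\phi+\sum_{j\ge1}\int P_{v_j}f\cdot(\phi-P_{v_j}\phi).
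\]
By \eqref{increment} and \eqref{moments},
\[
\|\phi-P_v\phi\|_{L^{p'}}\le\int p_v(k)\,\|\phi(\cdot+k)-\phi\|_{L^{p'}}\dd k\lesssim(v/\ell)^{\frac\theta\alpha}\big\|[\phi]_\ell\big\|_{L^{p'}} .
\]
By \eqref{thermic}, the $j$-th term is therefore $\lesssim2^{-j(\theta+\beta)/\alpha}\ell^{\beta/\alpha}\|f\|_\B\|[\phi]_\ell\|_{L^{p'}}$, and the first integral obeys this bound with $j=0$. The series converges because $\theta+\beta>0$.
\end{proof}

\subsection{Controls for one step of the scheme}

\begin{lemma}[Displacement and a crude density bound]\label{lem:drift}
Let $s\in(0,T]$ and $\delta=s-\tau_s$. Then
\begin{equation}\label{drift}
\|D_s\|_{L^\infty}\le C\|b\|\,\delta^{\frac{1+\theta}\alpha},
\end{equation}
with $C$ independent of $b$. The variable $X^h_s$ has the continuous density
\begin{equation}\label{density}
\Gamma^h(0,x,s,y)=\E\big[p_\delta\big(y-X^h_{\tau_s}-D_s(X^h_{\tau_s})\big)\big],
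\end{equation}
and there is a constant $1\le K\lesssim1$ such that
\begin{equation}\label{M}
M:=\sup_{0<s\le T,\ y\in\R^d}\frac{\Gamma^h(0,x,s,y)}{p_s(y-x)}\le K^n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{moments} and \eqref{thermic}, $\|P_vf\|_{L^\infty}\le\|p_{v/2}\|_{L^{p'}}\|P_{v/2}f\|_{L^p}\lesssim v^{(\beta-d/p)/\alpha}\|f\|_\B$. H\"older's inequality in time and \eqref{theta} give \eqref{drift}. Formula \eqref{density} follows by conditioning on $X^h_{\tau_s}$. Since $|D_s|\lesssim\delta^{1/\alpha}$, \eqref{harnack} gives $\Gamma^h(0,x,s,y)\le K\,\E[p_\delta(y-X^h_{\tau_s})]$. Induction on the steps and the semigroup property yield \eqref{M}.
\end{proof}

\section{Tools for the proof of Theorem \ref{thm}}\label{sec:tools}

Except in Section \ref{ssec:limit}, we assume from now on that $b$ is also in $C_b^\infty([0,T]\times\R^d)$. The constants still depend on $b$ only through $\|b\|$. We fix $t\in(0,T]$ and a nonnegative $\varphi\in C_c^\infty(\R^d)$, and we set
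\[
W_\sigma:=P_\sigma\varphi .
\]

\subsection{A weighted estimate for the backward equation}

With $\sigma$ denoting the time left until $t$, the backward Kolmogorov equation reads
\begin{equation}\label{pde}
\partial_\sigma u_\sigma=\mathcal Lu_\sigma+b_{t-\sigma}\cdot\nabla u_\sigma\quad\text{on }[0,t]\times\R^d,\qquad u_0=\varphi .
\end{equation}
Its Duhamel form is $u=\Phi(u)$, where
\[
\Phi(w)_\sigma:=W_\sigma+\int_0^\sigma P_{\sigma-s}(b_{t-s}\cdot\nabla w_s)\dd s .
\]
The drift is smooth, and $\|\nabla p_s\|_{L^1}\lesssim s^{-1/\alpha}$ is integrable at $0$. So the Picard iterates $\Phi^i(0)$ converge in $C([0,t],C_b^j)$ for every $j\ge1$, and their limit $u$ is a classical solution of \eqref{pde} with bounded derivatives.

\begin{proposition}[Weighted Schauder estimate]\label{prop:backward}
For $0<\sigma\le t$, pointwise on $\R^d$,
\begin{equation}\label{schauder}
|u_\sigma|+\sigma^{\frac1\alpha}[\nabla u_\sigma]_\sigma\lesssim W_\sigma .
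\end{equation}
\end{proposition}

\subsection{An estimate for the local error}

\begin{proposition}[Local error]\label{prop:local}
Let $0<s<t$, $\sigma=t-s$ and $\delta=s-\tau_s$. Let $f\in\B^\beta_{p,q}$ be bounded and continuous, and let $g$ be a continuous vector field with $[g]_\sigma\le W_\sigma$. Then, with $M$ as in \eqref{M},
\[
\Big|\E\Big[\big(P_\delta f(X^h_{\tau_s})-f(X^h_s)\big)\cdot g(X^h_s)\Big]\Big|
\lesssim M\,h^{\frac\gamma\alpha}\,\|f\|_\B\,\sigma^{-\frac\theta\alpha}(s\wedge\sigma)^{-\frac d{\alpha p}}\,W_t(x).
\]
\end{proposition}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Representation of the error}

Apply It\^o's formula to $u_{t-s}(X_s)$ and to $u_{t-s}(X^h_s)$, and use \eqref{pde}. This gives $\E\varphi(X_t)=u_t(x)$ and
\[
\E\varphi(X^h_t)-\E\varphi(X_t)=\int_0^t\E\Big[\big(P_{s-\tau_s}b_s(X^h_{\tau_s})-b_s(X^h_s)\big)\cdot\nabla u_{t-s}(X^h_s)\Big]\dd s .
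\]
By Proposition \ref{prop:backward}, we may apply Proposition \ref{prop:local} with $f=b_s$ and $g$ a constant multiple of $(t-s)^{1/\alpha}\nabla u_{t-s}$. By \eqref{theta}, $(1+\theta+d/p)/\alpha=1/r'+\beta/\alpha$. Hence
\begin{align}
|\E\varphi(X^h_t)-\E\varphi(X_t)|
&\lesssim Mh^{\frac\gamma\alpha}W_t(x)\int_0^t\|b_s\|_\B\,\big(s\wedge(t-s)\big)^{-\frac1{r'}-\frac\beta\alpha}\dd s\notag\\
&\lesssim Mh^{\frac\gamma\alpha}t^{-\frac\beta\alpha}P_t\varphi(x),\label{errorM}
\end{align}
where the last step is H\"older's inequality and uses $\beta<0$.

\subsection{Closing the estimate}

Proposition \ref{prop:backward} also gives $\E\varphi(X_t)=u_t(x)\lesssim P_t\varphi(x)$. Adding \eqref{errorM}, we find $C_1\lesssim1$ such that
\[
\E\varphi(X^h_t)\le C_1\big(1+h^{\frac\gamma\alpha}M\big)P_t\varphi(x).
\]
Since $t$ and $\varphi$ are arbitrary and $\Gamma^h(0,x,t,\cdot)$ is continuous, $M\le C_1(1+h^{\gamma/\alpha}M)$. Recall that $M$ is finite by \eqref{M}. Let $h_0=(2C_1)^{-\alpha/\gamma}$. If $h\le h_0$, then $M\le2C_1$. If $h>h_0$, then $M\le K^{T/h_0}$ by \eqref{M}. In both cases $M\lesssim1$, and \eqref{errorM} becomes
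\begin{equation}\label{error}
|\E\varphi(X^h_t)-\E\varphi(X_t)|\lesssim h^{\frac\gamma\alpha}t^{-\frac\beta\alpha}P_t\varphi(x).
\end{equation}

\subsection{Back to the singular drift}\label{ssec:limit}

Let $b$ be as in the theorem. Then \eqref{error} holds for the mollified drifts $b^m$, uniformly in $m$. Denote by $D^m_s$ and $X^{m,h}$ the corresponding displacements and schemes.

Apply \eqref{drift} to $b^m-b$, with some $\tilde\beta<\beta$ and some finite $\tilde r\le r$ that still satisfy \eqref{cond}. This shows that $D^m_s\to D_s$ uniformly, and in particular that $D_s$ is continuous. By induction on the steps, $X^{m,h}_t\to X^h_t$ almost surely. By \eqref{approx}, $X^m_t\to X_t$ in law for $t=T$ and for all $t$ outside a countable set. So \eqref{error} holds for $b$ at these times, and then at every $t\in(0,T]$ by right-continuity of the paths.

Finally, compare two steps $h$ and $h'$ through \eqref{error}. Since $\varphi$ is arbitrary and the densities of the schemes are continuous,
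\[
|\Gamma^h(0,x,t,y)-\Gamma^{h'}(0,x,t,y)|\lesssim\big(h^{\frac\gamma\alpha}+(h')^{\frac\gamma\alpha}\big)t^{-\frac\beta\alpha}p_t(y-x)\qquad\text{for all }y\in\R^d.
\]
Thus $\Gamma^{h'}(0,x,t,\cdot)$ converges uniformly, as $h'\to0$, to a continuous function $\Gamma(0,x,t,\cdot)$. By \eqref{error}, this function is a density of $X_t$. Letting $h'\to0$ above and using \eqref{kernel} proves \eqref{main}.\qed

\section{Proof of the technical estimates}\label{sec:technical}

\subsection{Proof of Proposition \ref{prop:backward}}

\paragraph{One application of $\Phi$.}
Let $w\in C([0,t],C_b^2)$ satisfy
\begin{equation}\label{hyp}
s^{\frac1\alpha}[\nabla w_s]_s\le N(s)\,W_s,\qquad 0<s\le t,
\end{equation}
for a bounded measurable $N\ge0$. Fix $\sigma\in(0,t]$. For $0<s<\sigma$, put
\[
\ell=s\wedge(\sigma-s),\qquad F_s=P_{\sigma-s}(b_{t-s}\cdot\nabla w_s).
\]
A partial derivative $\partial^jF_s(z)$ of order $j\le2$ is the integral of $b_{t-s}$ against $\phi=(\partial^jp_{\sigma-s})(z-\cdot)\nabla w_s$. By \eqref{bracket} and \eqref{hyp},
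\[
[\phi]_\ell\lesssim N(s)\,s^{-\frac1\alpha}(\sigma-s)^{-\frac j\alpha}\,p_{\sigma-s}(z-\cdot)\,W_s .
\]
Lemma \ref{lem:pairing} and \eqref{bridge} therefore give
\begin{equation}\label{F}
|\nabla^jF_s|\lesssim\|b_{t-s}\|_\B\,N(s)\,s^{-\frac1\alpha}(\sigma-s)^{-\frac j\alpha}\,\ell^{\frac{\beta-d/p}\alpha}\,W_\sigma,\qquad j=0,1,2.
\end{equation}
Set $G(s)=\|b_{t-s}\|_\B N(s)\,\ell^{\theta/\alpha-1/r'}$. By \eqref{theta} and $s(\sigma-s)\ge\sigma\ell/2$, \eqref{F} implies
\[
|F_s|+\sigma^{\frac1\alpha}|\nabla F_s|+(\sigma\ell)^{\frac1\alpha}|\nabla^2F_s|\lesssim G(s)\,W_\sigma .
\]
For $|k|\le\sigma^{1/\alpha}$, the mean value theorem and \eqref{harnack} then yield
\[
\sigma^{\frac1\alpha}|\nabla F_s(z+k)-\nabla F_s(z)|\lesssim\big(1\wedge|k|\ell^{-\frac1\alpha}\big)G(s)\,W_\sigma(z).
\]
Let $I(\sigma)$ be the norm of $s\mapsto\|b_{t-s}\|_\B N(s)$ in $L^r(0,\sigma)$. H\"older's inequality gives
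\[
\int_0^\sigma G(s)\dd s\lesssim\sigma^{\frac\theta\alpha}I(\sigma),\qquad
\int_0^\sigma\big(1\wedge|k|\ell^{-\frac1\alpha}\big)G(s)\dd s\lesssim|k|^\theta I(\sigma).
\]
For the second bound we used that, since $0<\theta<1$,
\[
\int_0^\infty\big(1\wedge|k|\ell^{-\frac1\alpha}\big)^{r'}\ell^{\frac{r'\theta}\alpha}\,\frac{\mathrm{d}\ell}\ell=C|k|^{r'\theta}.
\]
The free term satisfies $\sigma^{1/\alpha}[\nabla W_\sigma]_\sigma\lesssim W_\sigma$ by \eqref{bracket}. Since $\sigma\le T$, we conclude that, for some $C_0\lesssim1$,
\begin{equation}\label{step}
|\Phi(w)_\sigma|+\sigma^{\frac1\alpha}[\nabla\Phi(w)_\sigma]_\sigma\le C_0\big(1+I(\sigma)\big)W_\sigma .
\end{equation}

\paragraph{Iteration.}
Suppose first that $r<\infty$, and choose
\[
N(\sigma)^r=(2C_0)^r\exp\Big((2C_0)^r\int_0^\sigma\|b_{t-s}\|_\B^r\dd s\Big).
\]
Then $C_0^r(1+I(\sigma))^r\le(2C_0)^r(1+I(\sigma)^r)=N(\sigma)^r$. By \eqref{step} and induction, every iterate $w=\Phi^i(0)$ satisfies $|w_\sigma|+\sigma^{1/\alpha}[\nabla w_\sigma]_\sigma\le N(\sigma)W_\sigma$. So does their limit $u$. As $N\lesssim1$, this is \eqref{schauder}.

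If $r=\infty$, choose a finite $\tilde r$ for which \eqref{cond} still holds. The previous case gives \eqref{hyp} for $w=u$ and a constant $N\lesssim1$, but with the H\"older exponent $\theta-\alpha/\tilde r>-\beta$. Lemma \ref{lem:pairing} applies with this exponent, so \eqref{F} holds. From \eqref{F} onwards, the argument runs with $r=\infty$ and the exponent $\theta$. Since $\Phi(u)=u$, \eqref{step} is then the claim.\qed

\subsection{Proof of Proposition \ref{prop:local}}

\paragraph{The covariance identity.}
Put $Y=X^h_{\tau_s}$ and $Y'=Y+D_s(Y)$. Given $Y$, the variable $X^h_s$ has density $p_\delta(\cdot-Y')$. Hence
\begin{align*}
\E[P_\delta f(Y)\cdot g(X^h_s)]&=\iint f(z)\cdot g(z+k)\,\E\big[p_\delta(z-Y)\,p_\delta(z+k-Y')\big]\dd z\dd k,\\
\E[f(X^h_s)\cdot g(X^h_s)]&=\iint f(z)\cdot g(z)\,\E\big[p_\delta(z-Y')\,p_\delta(z+k-Y')\big]\dd z\dd k,
\end{align*}
where in the second line the integral in $k$ only inserts a factor $1$. The quantity to be estimated is thus $\int\big(\int f\cdot\phi_k\big)\dd k$, with
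\[
\phi_k=Q_k\,\big(g(\cdot+k)-g\big)+A_k\,g(\cdot+k),
\]
\begin{align*}
Q_k(z)&=\E\big[p_\delta(z-Y')\,p_\delta(z+k-Y')\big],\\
A_k(z)&=\E\big[\big(p_\delta(z-Y)-p_\delta(z-Y')\big)\,p_\delta(z+k-Y')\big].
\end{align*}
The first term of $\phi_k$ comes from the covariance, and the second from the shift $D_s$.

\paragraph{The bound for fixed $k$.}
Set
\[
\ell=\delta\wedge\sigma,\qquad\eta=(\ell/\sigma)^{\frac\theta\alpha}=1\wedge(\delta/\sigma)^{\frac\theta\alpha},\qquad\omega(k)=1\wedge|k|^\theta\sigma^{-\frac\theta\alpha}.
\]
Write $p_\delta(z-Y)-p_\delta(z-Y')=\int_0^1D_s(Y)\cdot\nabla p_\delta(z-Y'+\mu D_s(Y))\dd\mu$. Then \eqref{bracket}, \eqref{drift} and \eqref{harnack} give
\[
[Q_k]_\delta\lesssim Q_k,\qquad[A_k]_\delta\lesssim\delta^{\frac\theta\alpha}Q_k\lesssim\eta\,Q_k,
\]
where the last inequality uses $\delta,\sigma\le T$. By \eqref{3P}, \eqref{harnack} and \eqref{density},
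\[
Q_k(z)\lesssim p_\delta(k)\big(\Gamma^h(0,x,s,z)+\Gamma^h(0,x,s,z+k)\big)\le M\,p_\delta(k)\big(p_s(z-x)+p_s(z+k-x)\big).
\]
Next, $[g(\cdot+k)]_\ell\le W_\sigma(\cdot+k)$ and
\[
[g(\cdot+k)-g]_\ell\le(\omega(k)+\eta)\big(W_\sigma+W_\sigma(\cdot+k)\big).
\]
Here $\omega(k)$ bounds the value, by \eqref{increment}, and $\eta$ bounds the supremum in the definition of $[\,\cdot\,]_\ell$. Multiplying these estimates,
\[
[\phi_k]_\ell\lesssim M\,(\omega(k)+\eta)\,p_\delta(k)\,\big(p_s(\cdot-x)+p_s(\cdot+k-x)\big)\big(W_\sigma+W_\sigma(\cdot+k)\big).
\]
We apply Lemma \ref{lem:pairing}, and then \eqref{bridge} to each of the four products. Since $s+\sigma=t$, we obtain
\begin{equation}\label{fixedk}
\Big|\int f\cdot\phi_k\Big|\lesssim M\|f\|_\B\,\ell^{\frac\beta\alpha}(s\wedge\sigma)^{-\frac d{\alpha p}}\,(\omega(k)+\eta)\,p_\delta(k)\sum_{i=-1}^1W_t(x+ik).
\end{equation}

\paragraph{Integration in $k$.}
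We claim that, for $i\in\{-1,0,1\}$,
\begin{equation}\label{intk}
\int(\omega(k)+\eta)\,p_\delta(k)\,W_t(x+ik)\dd k\lesssim\eta\,W_t(x).
\end{equation}
On $\{|k|\le t^{1/\alpha}\}$, we have $W_t(x+ik)\lesssim W_t(x)$ by \eqref{harnack}, and $\int\omega\,p_\delta\lesssim\eta$ by \eqref{moments}. On $\{|k|>t^{1/\alpha}\}$, we use $\omega+\eta\le2$ and $p_\delta(k)\lesssim(\delta/t)p_t(k)$. The contribution of this region is then
\[
\lesssim\frac\delta t\big(W_t(x)+W_{2t}(x)\big)\lesssim\frac\delta t\,W_t(x),
\]
and $\delta/t\le\ell/\sigma\le\eta$ because $\delta,\sigma\le t$. This proves \eqref{intk}.

It remains to integrate \eqref{fixedk} with \eqref{intk} and to observe that
\[
\ell^{\frac\beta\alpha}\eta=\ell^{\frac\gamma\alpha}\sigma^{-\frac\theta\alpha}\le h^{\frac\gamma\alpha}\sigma^{-\frac\theta\alpha}.
\]
The proposition follows.\qed

\end{document}
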